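# Lifting measures to inducing schemes without Markov extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pesin, Senti and Zhang proved that every ergodic measure of large entropy that charges the base of a minimal inducing scheme is liftable. Their proof rests on Buzzi's isomorphism theorem for connected Markov extensions. We give a short direct proof, with the same entropy threshold, that uses only textbook ergodic theory. The key fact is that along a typical two-sided orbit, only finitely many inducing intervals cover a given time.

## 1. Introduction

### 1.1. Setting

Let $f$ be a continuous map of a compact metric space $(I,d)$. Let $P$ be a family of $s<\infty$ disjoint open sets whose closures cover $I$, each mapped by $f$ homeomorphically onto its image. Put
$$\partial P=\bigcup_{A\in P}\partial A=I\setminus\bigcup_{A\in P}A,\qquad \Delta=\bigcup_{A\in P}\partial\big(f(A)\big).$$
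An *$n$-cylinder* is a nonempty set $[A_0\dots A_{n-1}]=\bigcap_{i<n}f^{-i}A_i$ with $A_i\in P$. We write $P_n(x)$ for the $n$-cylinder containing $x$, and $P(x)=P_1(x)$.

A set $E$ is *$(n,\varepsilon)$-spanning* for $K\subset I$ if for every $z\in K$ there is $y\in E$ with $d(f^iy,f^iz)<\varepsilon$ for $0\le i<n$. If $r_n(K,\varepsilon)$ is the least size of a nonempty such set, then
$$h_{top}(K,f)=\sup_{\varepsilon>0}\ \limsup_{n\to\infty}\tfrac1n\log r_n(K,\varepsilon).$$

Let $S$ be a countable family of disjoint Borel sets with union $W$. Let $\tau:S\to\{1,2,\dots\}$ satisfy $f^{\tau(J)}(J)=W$ for all $J\in S$. We set $\tau(x)=\tau(J)$ for $x\in J$ and $\tau=0$ off $W$. The induced map $F:W\to W$ is $F(x)=f^{\tau(x)}(x)$.

An invariant probability $\mu$ with $\mu(W)>0$ is *liftable* if there is an $F$-invariant probability $\nu$ on $W$ such that $Q_\nu=\int\tau\,d\nu<\infty$ and
$$\mu=\mathcal L(\nu):=\frac1{Q_\nu}\sum_{k\ge0}f^k_*\big(\nu|_{\{\tau>k\}}\big).$$

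The conditions of [PSZ08] are the following.

- **(M)** Each $J\in S$ lies in a connected open set $U_J$ on which $f^{\tau(J)}$ is a homeomorphism onto its image. Moreover $\tau$ is *minimal*: if $U$ is connected and open, $f^m|U$ is a homeomorphism onto its image ($m\ge1$), and $L\subset U$ satisfies $f^m(L)=W$, then $\tau\le m$ on $L$.
- **(M⁺)** There is a connected open set $W^+\supset\overline W$, and each $\overline J$ lies in a connected open set $U_J$ that $f^{\tau(J)}$ maps homeomorphically onto $W^+$. Minimality is required only for those $U$ with $f^m(U)=W^+$.
- **(C)** $f^i(U_J)\cap\partial P=\emptyset$ for all $J\in S$ and $0\le i<\tau(J)$.
- **(P1)** $h_{top}(f(\partial P),f)<h_{top}(f)$.
- **(P2)** There is $0\le H<h_{top}(f)$ such that, for every ergodic $\mu$ with $h_\mu(f)>H$, we have $\operatorname{diam}P_n(x)\to0$ for $\mu$-a.e. $x$.

Under (M⁺), the paper [PSZ08] writes $J^+$ for $U_J$ and (C⁺) for (C).

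**Theorem 1** ([PSZ08], Main Theorem and Theorem 6.1). *Let $(I,P,f)$ be piecewise invertible and satisfy (P1) and (P2). Let $\{S,\tau\}$ satisfy (M) and (C), or (M⁺) and (C⁺). Put*
$$T=\max\{H,\ h_{top}(f(\partial P),f)\}<h_{top}(f).$$
*Then every ergodic invariant probability $\mu$ with $\mu(W)>0$ and $h_\mu(f)>T$ is liftable.*

In Theorem 1, the branches of a piecewise invertible map are understood to be homeomorphisms between open sets. That is, each $f(A)$ is open. On manifolds without boundary this is automatic. The convention is not spelled out in [PSZ08], but it is used there, for instance in the proof of Lemma 5.2. The Appendix shows that Theorem 1 is false without it.

We prove the following statement, which does not need the convention.

**Theorem 2.** *Assume (C) and either (M) or (M⁺). Let $\mu$ be an ergodic invariant probability with*
$$\mu(W)>0,\qquad \operatorname{diam}P_n(x)\to0\ \text{ for $\mu$-a.e. }x,\qquad h_\mu(f)>h_{top}(\Delta,f).$$
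*Then $\mu$ is liftable.*

Theorem 1 follows at once. If $f(A)$ is open, then compactness of $\overline A$ gives
$$\partial (f(A))\subset f(\overline A)\setminus f(A)\subset f(\partial A).$$
Hence $\Delta\subset f(\partial P)$, and every $\mu$ in Theorem 1 satisfies the hypotheses of Theorem 2.

### 1.2. Previous work

The only proof of Theorem 1 that I know is the original one. It extends Bruin's method [Br], which builds on the towers of Hofbauer [Ho] and Keller [Ke]. It has five stages:

1. Construct the connected Markov extension.
2. Lift $\mu$ to it by quoting Buzzi's isomorphism theorem between the two natural extensions [Bu, Theorem A and Proposition 2.2].
3. Realize $F$ as a first return map in the extension.
4. Show that the lifted measure charges the domain of this return map.
5. Apply Kac's formula and project.

Other liftability results have different hypotheses. Zweimüller [Zw] showed that $\int\tau\,d\mu<\infty$ suffices. He and Pinheiro [Pi] also gave necessary and sufficient conditions, in terms of integrability or of the frequency of inducing times, which must then be verified for the measure at hand. Theorem 5.1 of [PSZ16] and its weighted version [CWZ, Theorem B] avoid Markov extensions. However, their threshold is a growth rate of the number of branches of the scheme, not the entropy of the boundary.

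### 1.3. What is new

The new contribution is the proof. It uses no Markov extension, no first return map and no liftability theorem. It treats (M) and (M⁺) by the same argument, and it does not use the coding conditions (H2) and (H3) of [PSZ08].

Its only inputs are the natural extension, the Borel–Cantelli lemma, and the theorems of Birkhoff, Kolmogorov–Sinai and Shannon–McMillan–Breiman. For a typical two-sided orbit $(x_j)$, the three steps are:

1. By the entropy gap, $P_n(x_{-n})$ misses $\Delta$ for all large $n$.
2. By minimality, $\tau(x_{-k})-k\to-\infty$.
3. This property alone implies liftability.

Step 1 is a bare form of the principle, due to Hofbauer, Keller and Buzzi, that measures of large entropy do not shadow the boundary. We prove it by a Hamming-ball count as in Katok [Ka]. Using Borel–Cantelli to pull sets back along typical backward orbits is a standard idea from Pesin theory; see [Le]. The bi-infinite paths and the counting in Step 3 are familiar from the study of stationary point-shifts [BHK, BS].

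## 2. Proof of Theorem 2

By (C) and $F(W)\subset W$, the orbit of a point of $W$ never meets $\partial P$. Since $\mu$ is ergodic and $\mu(W)>0$, it follows that $\mu(\partial P)=0$.

Let $(\Omega,\sigma,\hat\mu)$ be the natural extension. Thus $\Omega$ is the set of sequences $\omega=(x_j)_{j\in\mathbb Z}$ with $f(x_j)=x_{j+1}$, the map $\sigma$ is the left shift, and $\hat\mu$ is the ergodic invariant probability under which every $x_j$ has law $\mu$. "Almost surely" refers to $\hat\mu$. For $n\ge1$ put $Z_n=P_n(x_{-n})$. These cylinders are almost surely defined, and
$$Z_{n+1}=P(x_{-n-1})\cap f^{-1}(Z_n).\tag{1}$$

### Step 1. Backward cylinders avoid the boundary

**Lemma 3.** *Almost surely, $Z_n\cap\Delta=\emptyset$ for all large $n$.*

*Proof.* Put $h=h_\mu(f)$ and $\beta=h_{top}(\Delta,f)$. Cylinders shrink to points almost everywhere, so $P$ is a generator and $h=h_\mu(f,P)\le\log s$. Choose $\delta\in(0,1)$ so small that
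$$\gamma:=h-\beta-2\delta-s\delta-\delta\log(1/\delta)>0.$$
Write $N_\varepsilon(\cdot)$ for the open $\varepsilon$-neighbourhood. Choose $\varepsilon>0$, and then $\ell$, so that the set
$$Y=\{x:\ N_{2\varepsilon}(x)\subset P(x),\ \operatorname{diam}P_\ell(x)<\varepsilon\}$$
has $\mu(Y)>1-\delta$. Call a cylinder $Z=[A_0\dots A_{n-1}]$ *good* if

- (i) $\mu(Z)\le e^{-n(h-\delta)}$, and
- (ii) $N_\varepsilon(f^iZ)\subset A_i$ for all but at most $\delta n$ indices $0\le i<n$.

Almost surely $Z_n$ is good for all large $n$. Indeed, (i) follows from the Shannon–McMillan–Breiman theorem for the ergodic process $P(x_{-1}),P(x_{-2}),\dots$, which has entropy $h$. The inclusion in (ii) holds whenever $i\le n-\ell$ and $x_{i-n}\in Y$, because then $f^iZ_n\subset P_\ell(x_{i-n})$. So (ii) follows from Birkhoff's theorem for $\sigma^{-1}$.

We now count the good $n$-cylinders that meet $\Delta$. For large $n$, the set $\Delta$ has an $(n,\varepsilon)$-spanning set $E_n$ with $|E_n|\le e^{n(\beta+\delta)}$. If a good cylinder $[A_0\dots A_{n-1}]$ meets $\Delta$, then by (ii) some $y\in E_n$ satisfies
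$$\#\{i<n:\ f^iy\notin A_i\}\le\delta n.\tag{2}$$
For fixed $y$,
$$\sum_{(A_0,\dots,A_{n-1})\in P^n}\delta^{\#\{i<n:\ f^iy\notin A_i\}}\le(1+s\delta)^n\le e^{s\delta n},$$
so at most $\delta^{-\delta n}e^{s\delta n}$ words satisfy (2). Together with (i), this gives
$$\hat\mu\{Z_n\text{ is good and meets }\Delta\}\le e^{n(\beta+\delta)}\cdot\delta^{-\delta n}e^{s\delta n}\cdot e^{-n(h-\delta)}=e^{-\gamma n}.$$
The Borel–Cantelli lemma finishes the proof. ∎

### Step 2. Inducing intervals from the remote past end in the remote past

If $x_{-k}\in W$, the inducing interval that starts at time $-k$ ends at time $\tau(x_{-k})-k$.

**Lemma 4.** *Almost surely, $\tau(x_{-k})-k\to-\infty$ as $k\to\infty$.*

*Proof.* For each integer $j$,
$$\sum_{k\ge0}\hat\mu\{\tau(x_{-k})-k=j\}=\sum_{k\ge0}\mu\{\tau=k+j\}\le1.$$
By Borel–Cantelli, the sequence $\tau(x_{-k})-k$ almost surely takes each value only finitely often. It therefore suffices to show that it is bounded above.

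Fix an orbit and $N\ge1$ such that $Z_k\cap\Delta=\emptyset$ for all $k\ge N$. If $\tau(x_{-n})<n$ for all $n\ge N$, we are done. Otherwise fix $n\ge N$ and $J\in S$ with $x_{-n}\in J$ and $\tau(J)\ge n$.

We pull $U_J$ back along the whole past. More precisely, for every $k\ge n$ we construct a connected open set $V_k$ such that
$$x_{-k}\in V_k\subset Z_k\quad\text{and}\quad f^{k-n}:V_k\to U_J\text{ is a homeomorphism.}$$

Take $V_n=U_J$. By (C), each connected set $f^i(U_J)$ with $i<n$ lies in a single element of $P$, so $V_n\subset Z_n$.

Given $V_k$, let $A=P(x_{-k-1})$. The connected set $V_k$ meets $f(A)$ at $x_{-k}$. It misses $\partial(f(A))$, because $V_k\subset Z_k$. Hence $V_k\subset f(A)$. So $f$ maps the open set $V_{k+1}:=A\cap f^{-1}(V_k)$ homeomorphically onto $V_k$. This set is therefore connected. It contains $x_{-k-1}$, and it lies in $Z_{k+1}$ by (1). This completes the construction.

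Now apply minimality with
$$U=V_k,\qquad L=V_k\cap f^{-(k-n)}(J),\qquad m=k-n+\tau(J).$$
The map $f^m|U$ is a homeomorphism onto $f^{\tau(J)}(U_J)$, which equals $W^+$ in case (M⁺). Also $f^m(L)=W$ and $x_{-k}\in L$. In both cases we conclude that $\tau(x_{-k})\le m$. That is,
$$\tau(x_{-k})-k\le\tau(J)-n\qquad\text{for all }k\ge n.\qquad∎$$

### Step 3. Construction of the induced measure

The last step is purely measure-theoretic.

**Lemma 5.** *Suppose that $\mu$ is ergodic, $\mu(W)>0$, $F(W)\subset W$, and $\tau(x_{-k})-k\to-\infty$ almost surely. Then $\mu$ is liftable.*

*Proof.* Put $t(\omega)=\tau(x_0)$ and $B_0=\{t>0\}$. Discard an invariant null set so that, for every $\omega$, we have $t(\sigma^{-k}\omega)-k\to-\infty$ and $\sigma^{-k}\omega\in B_0$ for infinitely many $k\ge0$.

Define $G:B_0\to B_0$ by $G\omega=\sigma^{t(\omega)}\omega$, and let
$$B_r=G^r(B_0),\qquad B=\bigcap_{r\ge0}B_r.$$
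These sets are measurable, since $G(E)=\bigcup_{k\ge1}\sigma^k(E\cap\{t=k\})$. The sets $B_r$ decrease, so *a finite set that meets every $B_r$ meets $B$.*

Count the inducing intervals that start in $B$ and either cover time $0$ or end at time $0$:
$$\rho(\omega)=\#\{k\ge0:\ \sigma^{-k}\omega\in B,\ t(\sigma^{-k}\omega)>k\},$$
$$\eta(\omega)=\#\{k\ge1:\ \sigma^{-k}\omega\in B,\ t(\sigma^{-k}\omega)=k\}.$$
Both numbers are finite. They have three properties.

**(a) $\eta\ge1_B$.** If $\omega\in B$, then the finite set $G^{-1}(\omega)$ meets every $B_r$. Hence it meets $B$.

**(b) $\rho\ge1$.** A visit to $B_r$ at time $-k$ gives a visit to $B_{r+1}$ at time $t(\sigma^{-k}\omega)-k$, and these times tend to $-\infty$. By induction, the backward orbit of $\omega$ visits every $B_r$ infinitely often. Given $r$, take the least $k\ge0$ with $\sigma^{-k}\omega\in B_r$. Since $G(B_r)\subset B_r$, this choice forces $t(\sigma^{-k}\omega)>k$. So the finite set $\{\sigma^{-k}\omega:\ k\ge0,\ t(\sigma^{-k}\omega)>k\}$ meets every $B_r$. Hence it meets $B$.

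**(c) $\rho+\eta=1_B+\rho\circ\sigma^{-1}$.** Both sides count the $k\ge0$ with $\sigma^{-k}\omega\in B$ and $t(\sigma^{-k}\omega)\ge k$. The left side separates $t>k$ from $t=k$. The right side separates $k=0$ from $k\ge1$.

By (a) and (c), $\rho\circ\sigma^{-1}\ge\rho$. These two finite functions have the same distribution, so they agree almost everywhere. By ergodicity and (b), $\rho$ is almost everywhere a constant $\rho_0\in[1,\infty)$. By (c), $\eta=1_B$ almost everywhere.

For any measurable $E$, the measure $\sigma^k_*(\hat\mu|_E)$ has density $1_E\circ\sigma^{-k}$ with respect to $\hat\mu$. Therefore
$$G_*(\hat\mu|_B)=\sum_{k\ge1}\sigma^k_*\big(\hat\mu|_{B\cap\{t=k\}}\big)=\eta\,\hat\mu=\hat\mu|_B,\tag{3}$$
$$\sum_{k\ge0}\sigma^k_*\big(\hat\mu|_{B\cap\{t>k\}}\big)=\rho\,\hat\mu=\rho_0\,\hat\mu.\tag{4}$$
In particular, (4) gives $\hat\mu(B)>0$.

Let $\nu$ be the image of $\hat\mu|_B/\hat\mu(B)$ under $\omega\mapsto x_0$. This projection intertwines $\sigma$ with $f$ and $G$ with $F$. So $\nu$ is $F$-invariant by (3), and (4) gives
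$$\sum_{k\ge0}f^k_*\big(\nu|_{\{\tau>k\}}\big)=\frac{\rho_0}{\hat\mu(B)}\,\mu.$$
Comparing total masses yields $Q_\nu=\rho_0/\hat\mu(B)<\infty$. Hence $\mu=\mathcal L(\nu)$. ∎

Lemmas 4 and 5 prove Theorem 2, and with it Theorem 1.

**Remark.** If $\int\tau\,d\mu<\infty$, then $\tau(x_{-k})/k\to0$ almost surely. So Lemma 5 also recovers Zweimüller's sufficient condition for ergodic probabilities.

## Appendix. Theorem 1 needs the openness convention

This appendix is not used above. We construct a system that satisfies (M⁺), (C⁺), (P1) and (P2), but has a non-liftable measure of maximal entropy that charges $W$. Its branch images are not all open.

**Records.** For a word over $\{a,b\}$, let $\phi_n$ be the number of $b$'s minus the number of $a$'s among its first $n$ letters. A word of length $n$ is a *record* if $\phi_n\ge\phi_i$ for $0\le i\le n$. The empty word $o$ is a record, and suffixes of records are records. If $w$ is a record, then $wu$ is a record exactly when $u$ is.

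**The map.** Form a tree with the following vertices: all finite words over $\{a,b\}$, the words $wc$ where $w$ is a record and $c$ is a third letter, and one extra vertex $*$. Join each nonempty word $v$ to the word $v^-$ obtained by deleting its last letter, by an edge of length $2^{-|v|}$. Join $*$ to $o$ by an edge of length $1$. The completion $I$ of this tree is compact, and is obtained by adding $\Sigma=\{a,b\}^{\mathbb N}$.

Let $f$ delete the first letter of each nonempty word, interchange $o$ and $*$, and be affine on edges. Then $f$ is $2$-Lipschitz. Let $P$ consist of the four components of $I\setminus\{o\}$. The closure of each is connected and is mapped homeomorphically onto its image. Also $f(\partial P)=\{*\}$.

For a nonempty finite word $w$ over $\{a,b\}$, the cylinder $Z_w$ with itinerary $w$ is the component of $I\setminus\{w^-\}$ containing $w$. Its diameter is at most $2^{1-|w|}$. Every point outside $\Sigma$ eventually enters the edge $[*,o]$, on which $f^2$ is the identity. So ergodic measures of positive entropy live on $\Sigma$, and $h_{top}(f)=\log2$. Thus (P1) and (P2) hold with $H=0$.

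**The scheme.** Let $W\subset\Sigma$ be the set of sequences with infinitely many record prefixes. Let $\tau(x)$ be the length of the shortest nonempty record prefix $w$ of $x$, and let $S$ consist of the corresponding sets $J=wW$. Every sequence of such words concatenates to a unique point of $W$, so the coding conditions (H2) and (H3) of [PSZ08] hold.

Put $W^+=I\setminus\{*\}$ and $U_J=Z_w$. For any nonempty $w$, the map $f^{|w|}$ sends $Z_w$ homeomorphically into $W^+$. The image is all of $W^+$ if $w$ is a record, and omits the vertex $c$ otherwise. Condition (C⁺) holds because $U_J$ is a $\tau(J)$-cylinder.

To check minimality, let $U$ be connected with $f^m(U)=W^+$. Let $x\in U\cap W$, and let $w$ be the prefix of $x$ of length $m$. Since $f^m(w^-)=*$, the set $U$ misses $w^-$, so $U\subset Z_w$. Hence $c\in f^m(Z_w)$. So $w$ is a record and $\tau(x)\le m$. This proves (M⁺).

**The measure.** Let $\mu$ be the $(\frac12,\frac12)$ Bernoulli measure on $\Sigma$. It has entropy $\log 2$. Under $\mu$, the sequence $\phi_n$ is a simple random walk. So $\sup_n\phi_n=\infty$ almost everywhere, and $\mu(W)=1$.

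Suppose that $\mu=\mathcal L(\nu)$ for an $F$-invariant probability $\nu$. Then $\nu\le Q_\nu\,\mu$, and
$$\int\phi_{\tau(x)}(x)\,d\nu(x)=Q_\nu\int\phi_1\,d\mu=0.$$
The integrand on the left is nonnegative, so it vanishes $\nu$-almost everywhere. By $F$-invariance, for $\nu$-a.e. $x$ the walk equals $0$ at every record time. Thus $\sup_n\phi_n=0$ $\nu$-almost everywhere, which contradicts $\nu\ll\mu$. So $\mu$ is not liftable.

## References

[BHK] F. Baccelli, M.-O. Haji-Mirsadeghi, A. Khezeli, *Eternal family trees and dynamics on unimodular random graphs*, Contemp. Math. 719 (2018).

[BS] F. Baccelli, A. Sodre, *Renewal processes, population dynamics, and unimodular trees*, J. Appl. Probab. 56 (2019).

[Br] H. Bruin, *Induced maps, Markov extensions and invariant measures in one-dimensional dynamics*, Comm. Math. Phys. 168 (1995), 571–580.

[Bu] J. Buzzi, *Markov extensions for multi-dimensional dynamical systems*, Israel J. Math. 112 (1999), 357–380.

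[CWZ] J. Chen, F. Wang, H.-K. Zhang, *Inducing schemes with finite weighted complexity*, arXiv:2302.12561.

[Ho] F. Hofbauer, *On intrinsic ergodicity of piecewise monotonic transformations with positive entropy*, Israel J. Math. 34 (1979), 213–237.

[Ka] A. Katok, *Lyapunov exponents, entropy and periodic orbits for diffeomorphisms*, Publ. Math. IHÉS 51 (1980), 137–173.

[Ke] G. Keller, *Lifting measures to Markov extensions*, Monatsh. Math. 108 (1989), 183–200.

[Le] F. Ledrappier, *Some properties of absolutely continuous invariant measures on an interval*, Ergodic Theory Dynam. Systems 1 (1981), 77–93.

[PSZ08] Ya. Pesin, S. Senti, K. Zhang, *Lifting measures to inducing schemes*, Ergodic Theory Dynam. Systems 28 (2008), 553–574. Numbering refers to arXiv:0711.0626.

[PSZ16] Ya. Pesin, S. Senti, K. Zhang, *Thermodynamics of towers of hyperbolic type*, Trans. Amer. Math. Soc. 368 (2016); arXiv:1403.2989.

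[Pi] V. Pinheiro, *Lift and synchronization*, arXiv:1808.03375.

[Zw] R. Zweimüller, *Invariant measures for general(ized) induced transformations*, Proc. Amer. Math. Soc. 133 (2005), 2283–2295.
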